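\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcc}{\mathsf d_{\mathrm{cc}}}
\newcommand{\dR}{\mathsf d_{\mathrm R}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dive}{div}

\title[Stability without semiconcavity]{Stability of optimal transport on
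sub-Riemannian manifolds without semiconcavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove stability estimates for quadratic optimal transport that allow
abnormal minimizers. On every step-two Carnot group, optimal maps satisfy
the sharp $W_1^{1/4}$ estimate. If the cost is Lipschitz in coordinates and
the step is at most $s\geq2$, we obtain every map exponent below $1/(2s)$.
This gives every exponent below $1/4$ on all complete two-generating
manifolds. An example shows that $1/(2s)$ cannot be exceeded in any
equiregular region of step $s$. Finally, Kantorovich potentials on John
domains are H\"older stable on every complete smooth sub-Riemannian
manifold, equiregular or not. These results improve theorems of Han and
Zhu, who needed a fat distribution for maps and obtained a logarithmic
modulus for potentials in higher step.
\end{abstract}
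\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The stability problem}
Let $(M,\mathcal H,g_{\mathcal H})$ be a complete connected smooth
sub-Riemannian manifold of dimension $n$, with distance $\dcc$ and cost
$c=\dcc^2/2$. A fixed probability measure $\rho$ is transported to a
variable target $\mu$. We ask how fast the optimal map $T_\mu$ and the
Kantorovich potential $\phi_\mu$ can change in $L^2(\rho)$ when $\mu$
moves in the Wasserstein distance $W_1$. The targets range over all
probability measures on a fixed compact set.

\subsection{Background and motivation}
M\'erigot \cite{Mer} proved the sharp Euclidean map estimate, with exponent
$1/4$, by bounding the map error in terms of the duality defect. Han and
Zhu \cite[Theorem~1.1 and Corollary~1.2]{HZ} extended this to Riemannian and
fat sub-Riemannian manifolds. Their proof rests on semiconcavity of the
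cost off the diagonal. This property fails on some step-two Carnot groups,
because of abnormal minimizers \cite[Remark~3.9]{HZ}. For potentials in
arbitrary step they proved a logarithmic estimate, assuming equiregularity
near the source \cite[Theorem~1.3(i)]{HZ}.

We address the following questions from \cite[Section~5.6]{HZ}.
\begin{enumerate}[(Q1)]
\item Is the map exponent $1/4$ valid on all step-two Carnot groups?
\item Is it valid on all two-generating manifolds, that is, when
$\mathcal H+[\mathcal H,\mathcal H]=TM$?
\item Is it valid in steps three and four, when optimal maps exist?
\item Are potentials H\"older stable on Carnot groups of higher step?
\end{enumerate}
We answer (Q1) and (Q4) positively, the latter on all manifolds, and (Q3)
negatively. For (Q2) we obtain every smaller exponent, but not the endpoint.

\subsection{Main results}
Fix a smooth positive measure $\mm$, which is Haar measure on a group, and
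an auxiliary Riemannian distance $\dR$. Throughout, $S\subseteq M$ is a
bounded Borel set, $Y\subseteq M$ is compact, $D$ is the $\dcc$-diameter of
$\overline S\cup Y$, and $\rho\leq a_2\mm$ is a probability measure on $S$.
Unless stated otherwise, constants depend only on the structure, $\mm$,
$\dR$, $S$, $Y$, $a_2$, and the exponents in the statement.

The step is at most $s$ on a set if brackets of length at most $s$ span the
tangent space at each of its points. On a compact set with this property,
the ball--box theorem \cite{NSW} gives
\begin{equation}\label{eq:ballbox}
 \dcc\leq C\dR^{1/s}.
\end{equation}

For $\psi\in C(Y)$ and $x\in M$, set
\[
 \phi(x)=\psi^c(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\},\qquad
 R(x,y)=c(x,y)-\phi(x)-\psi(y)\geq0.
\]
Let $T:S\to Y$ be Borel with $R(x,T(x))=0$, and let $\pi$ be a probability
measure on $S\times Y$ with first marginal $\rho$. As in \cite{HZ}, put
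\[
 \calD(\pi)=\int R\dd\pi,\qquad
 \calE(\pi)=\int\dcc^2(T(x),y)\dd\pi.
\]
Our hypothesis for maps on manifolds is
\begin{equation}\tag{L}\label{eq:L}
 \text{$c$ is Lipschitz for $\dR$ on a neighborhood of $\overline S\times Y$.}
\end{equation}
On two-generating manifolds it holds for all $S$ and $Y$
\cite[Corollary~6.2]{AL}. In any step, it holds if
$\overline S\cap Y=\emptyset$ and there are no nonconstant abnormal
minimizers \cite[Theorem~5.9]{FR}.

\begin{theorem}[Coercivity]\label{thm:coercivity}
The following estimates hold uniformly in $\psi$, $T$, and $\pi$.
\begin{enumerate}[(i)]
\item On every step-two Carnot group $G$, with $C=C(G,a_2,D)$,
\[
 \calE(\pi)^2\leq C\calD(\pi).
\]
\item Assume \eqref{eq:L}. For every $q>1$,
\begin{equation}\label{eq:q}
 \Bigl(\int\dR^q(T(x),y)\dd\pi\Bigr)^2\leq C\calD(\pi).
\end{equation}
If the step is at most $s\geq2$ on $Y$, then for every $p>s$,
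\begin{equation}\label{eq:p}
 \calE(\pi)^p\leq\Bigl(\int\dcc^p(T(x),y)\dd\pi\Bigr)^2\leq C\calD(\pi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Stability of maps]\label{cor:maps}
Assume \eqref{eq:L}, and let the step be at most $s\geq2$ on $Y$. For each
probability measure $\mu$ on $Y$, the optimal plan from $\rho$ is unique
and is given by a map $T_\mu$. Writing $W_1=W_1(\mu_0,\mu_1)$, we have
\begin{align}
 \norm{\dR(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}&\leq CW_1^{1/4},\label{eq:m1}\\
 \norm{\dcc(T_{\mu_0},T_{\mu_1})}_{L^p(\rho)}&\leq CW_1^{1/(2p)},
   &&p>s,\label{eq:m2}\\
 \norm{\dcc(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}&\leq CW_1^{\alpha},
   &&0<\alpha<1/(2s).\label{eq:m3}
\end{align}
On every step-two Carnot group, \eqref{eq:m3} holds with $\alpha=1/4$.
\end{corollary}

The result for potentials does not use \eqref{eq:L}. Kantorovich pairs
$(\phi_\mu,\psi_\mu)$ are taken $c$-conjugate on $S\times Y$, and
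$\phi_\mu$ is extended to $M$ as $\psi_\mu^c$. We call $S$ a John domain if
it is open and there are $x_0\in S$ and $\eta_0>0$ such that each point of
$S$ is joined to $x_0$ by a unit-speed curve $\gamma$ in $S$ with
$\dcc(\gamma(t),M\setminus S)\geq\eta_0t$.

\begin{theorem}[H\"older stability of potentials]\label{thm:potentials}
For all $m,s\geq1$ there is $\alpha=\alpha(m,s)>0$ with the following
property. If $\mathcal H$ has rank $m$ and step at most $s$ on
$\overline S$, then for all probability measures $\mu_0,\mu_1$ on $Y$,
\begin{equation}\label{eq:gradients}
 \norm{\nabla_{\mathcal H}\phi_{\mu_0}-\nabla_{\mathcal H}\phi_{\mu_1}}_{L^2(\rho)}
 \leq CW_1^\alpha(\mu_0,\mu_1).
\end{equation}
If moreover $S$ is a John domain and $\rho\geq a_1\mm$ on $S$ with $a_1>0$,
then the potentials with zero $\rho$-mean satisfy
\begin{equation}\label{eq:potentials}
 \norm{\phi_{\mu_0}-\phi_{\mu_1}}_{L^2(\rho)}\leq CW_1^\alpha(\mu_0,\mu_1),
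\end{equation}
where $C$ also depends on $a_1$.
\end{theorem}

The step is bounded on compact sets, so this theorem applies to every $M$.
Our last result shows that $1/(2s)$ is the correct threshold for maps.

\begin{theorem}[Upper bound for the map exponent]\label{thm:sharp}
Let $O\subseteq M$ be a nonempty open set on which the structure is
equiregular of step $s\geq2$. There are $S,Y\subseteq O$ and $\rho$ as
above, with $c$ smooth near $\overline S\times Y$, and a constant $c_0>0$
with the following property. For a sequence $t\downarrow0$, there are
finitely supported probability measures $\mu_t,\nu_t$ on $Y$ such that
$W_1(\mu_t,\nu_t)\asymp t^2$ and
\[
 \rho\{\dcc(T_{\mu_t},T_{\nu_t})\geq c_0t^{1/s}\}\geq c_0,\qquad
 \rho\{\dR(T_{\mu_t},T_{\nu_t})\geq c_0\}\geq c_0t.
\]
\end{theorem}

Thus \eqref{eq:m3} fails for $\alpha>1/(2s)$, and the exponents in
\eqref{eq:m1}, \eqref{eq:m2}, and Theorem~\ref{thm:coercivity}(i) are
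optimal. The previous restriction on \eqref{eq:m3} was
$\alpha\leq\min\{1/4,1/s\}$ \cite[Theorems~1.4 and~1.5]{HZ}.

\subsection{Proof strategy}
On a step-two group, we construct a convex function $H$ of the covector
whose Hessian is comparable to the controllability Gramian of the
corresponding geodesic. It degenerates exactly in the abnormal directions.
The vector field $\nabla H(\mathrm d_xc)$ therefore has divergence bounded
above, and it still separates target points.

Under \eqref{eq:L}, nearly optimal controls satisfy a monotonicity
inequality with an error. The error is a Volterra form, because a curve at
time $t$ depends only on its earlier control. An exponential weight in time
makes it small. A packing argument then loses a fixed constant over an
arbitrarily long range of scales.

For potentials, we work on a free Carnot group. Where $\phi$ is nearly
affine, we subtract the affine part and rescale by an anisotropic
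automorphism. The result has uniformly bounded variation, so it is flatter
at most points on a smaller scale. Iteration gives a power rate.

\subsection{Comparison with related work}
The closest work is \cite{HZ}. We take from it the formulation of the
problem and the comparison of gradients through contact inequalities
\cite[Lemma~4.16]{HZ}. Our example inserts a chain of atoms into the
three-atom construction of \cite[Section~5.2]{HZ}, which follows Letrouit
\cite{Let}. Existence and uniqueness of maps under Lipschitz hypotheses are
due to Agrachev--Lee \cite{AL}; see also \cite{FR}. The recent sharp $W_2$
estimates \cite{OAI,LM} concern Euclidean spaces.

Section~\ref{sec:carnot} uses entropic regularization as in \cite{KLM}.
Combining control variations with the Lipschitz bound to estimate second
derivatives comes from Badreddine--Rifford \cite{BR}; see also \cite{DLZ}.
Such sub-Laplacian bounds can fail on smooth two-generating manifolds
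\cite{RZ}, and Section~\ref{sec:lipschitz} avoids them. It uses an
approximate form of Minty's parametrization \cite{Min} and Bielecki's
classical weighted norm. Section~\ref{sec:potentials} borrows ideas from
intrinsic scaling \cite{DiB}, from the flatness estimate of Evans--Smart
\cite{ES}, from the combination of quantitative differentiation with a
Caccioppoli inequality in \cite{KM}, and from free nilpotent approximation
\cite{RS}.

\subsection{Organization of the paper}
Sections~\ref{sec:carnot} and~\ref{sec:lipschitz} prove the two parts of
Theorem~\ref{thm:coercivity}. Section~\ref{sec:potentials} proves
Theorem~\ref{thm:potentials}. Section~\ref{sec:sharp} contains the example
and the remaining questions.

\section{Coercivity on step-two Carnot groups}\label{sec:carnot}
\subsection{From coercivity to stability}
We first recall the reduction in \cite{Mer,HZ}, which is valid on any $M$.
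Let $\pi_i$ be an optimal plan for $\mu_i$, and let $R_i$ correspond to a
Kantorovich pair $(\phi_i,\psi_i)$. Then $R_i=0$ $\pi_i$-almost everywhere
and $\psi_i$ is $D$-Lipschitz. Hence
\begin{equation}\label{eq:gap}
 \int R_1\dd\pi_0\leq\int R_1\dd\pi_0+\int R_0\dd\pi_1
 =\int(\psi_1-\psi_0)\dd(\mu_1-\mu_0)\leq2DW_1(\mu_0,\mu_1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:maps}, given Theorem~\ref{thm:coercivity}]
Every optimal plan has zero defect, so by \eqref{eq:q} it is carried by the
graph of $T$. For the estimates, take $\psi=\psi_1$ and $\pi=\pi_0$ in
Theorem~\ref{thm:coercivity} and use \eqref{eq:gap}.
\end{proof}

\subsection{A convex function of the covector}
Identify $G$ with its Lie algebra $\mathfrak g=V_1\oplus V_2$, with product
$(\zeta,z)(\zeta',z')=(\zeta+\zeta',z+z'+\frac12[\zeta,\zeta'])$ and
identity $o$. Put $m=\dim V_1$. Extend the inner product to $\mathfrak g$
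with $V_1\perp V_2$, and write covectors as $p=(\xi,\lambda)\in\mathfrak g$.
Define the skew map $J_\lambda$ on $V_1$ by
$J_\lambda v\cdot v'=\lambda\cdot[v,v']$.

For $u\in L^2([0,1];V_1)$, put $\zeta(t)=\int_0^tu$. The curve from $o$ with
control $u$ ends at $E(u)=(\zeta(1),\frac12\int_0^1[\zeta,u])$. An
integration by parts gives
\begin{equation}\label{eq:variation}
 E(u+v)=E(u)\cdot(Lv)\cdot z,\qquad
 Lv=\Bigl(\int_0^1v,\ \int_0^1[\zeta(t)-\zeta(1),v(t)]\dd t\Bigr),
\end{equation}
where $z\in V_2$ and $|z|\leq C\norm v^2$. Norms of controls in this
section are $L^2$ norms. Set $u_p(t)=e^{(t-1)J_\lambda}\xi$, and let
$\zeta_p,L_p$ correspond to $u_p$. For $\dot p=(\dot\xi,\dot\lambda)$,
\begin{equation}\label{eq:adjoint}
 (L_p^*\dot p)(t)=\dot\xi+J_{\dot\lambda}(\zeta_p(t)-\zeta_p(1)),
 \qquad u_p=L_p^*p.
\end{equation}

\begin{lemma}[Convex function with prescribed degeneracy]\label{lem:H}
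Let $\mathcal B\subseteq\mathfrak g$ be a closed ball. There is a smooth
function $H$ near $\mathcal B$ such that, for $p\in\mathcal B$ and
$\dot p\in\mathfrak g$,
\[
 C^{-1}\norm{D_pu_p[\dot p]}^2\leq D^2H(p)[\dot p,\dot p]
 \leq C\norm{L_p^*\dot p}^2.
\]
\end{lemma}
\begin{proof}
Write $J=J_\lambda$ and
$N^2=|\dot\xi|^2+\sum_{k=0}^{m-1}|J_{\dot\lambda}J^k\xi|^2$.

\textbf{Step 1: The Gramian.}
Let $f=L_p^*\dot p$. By the Cayley--Hamilton theorem, $f$ solves
$\chi_J(\partial_t)\partial_tf=0$, where $\chi_J$ is the characteristic
polynomial of $J$. The coefficients of this monic equation range over a
compact set. Thus $\norm f$ is uniformly comparable to the norm of the
Cauchy data at $t=1$, which is $N$. Differentiating $u_p=L_p^*p$ shows that
$\dot u=D_pu_p[\dot p]$ satisfies $\dot u(t)=f(t)-J\int_t^1\dot u$.
Gronwall's inequality gives $\norm{\dot u}\leq CN$. It remains to find $H$
with $D^2H[\dot p,\dot p]\asymp N^2$.

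\textbf{Step 2: Resolvents.}
Choose distinct numbers $b_1,\dots,b_m>1+\sup_{\mathcal B}\norm{J_\lambda}$.
The matrices $A_j=b_j+\mathrm iJ$ are Hermitian and uniformly positive
definite. Define the real function
\[
 H(\xi,\lambda)=|\xi|^2+\sum_{j=1}^m\xi^*A_j^{-1}\xi.
\]
With $r_j=\dot\xi-\mathrm iJ_{\dot\lambda}A_j^{-1}\xi$, differentiation gives
\[
 D^2H[\dot p,\dot p]=2|\dot\xi|^2+2\sum_jr_j^*A_j^{-1}r_j
 \asymp|\dot\xi|^2+\sum_j|J_{\dot\lambda}A_j^{-1}\xi|^2.
\]
By Cayley--Hamilton, each $A_j^{-1}$ is a combination of
$I,J,\dots,J^{m-1}$ with bounded complex coefficients. Conversely, for
$k<m$ we have $J^k\prod_jA_j=P_k(J)$, where $P_k$ has degree less than $m$
and bounded coefficients. The partial fraction expansion of
$P_k(z)/\prod_j(b_j+\mathrm iz)$ writes $J^k$ as a bounded combination of
the $A_j^{-1}$. The last displayed expression is therefore comparable
to $N^2$.
\end{proof}

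\subsection{A divergence bound}
Put $q=c(o,\cdot)$. This function is Lipschitz in coordinates near $o$
\cite[Corollary~6.2]{AL}. Both $q$ and the central variable have degree two
under dilations. Hence
\begin{equation}\label{eq:central}
 |q(xz)-q(x)|\leq C|z|,\qquad x\in G,\ z\in V_2.
\end{equation}
For $0<\eps\leq1$, define
\begin{equation}\label{eq:penalized}
 q_\eps(x)=\min\Bigl\{\tfrac12\norm u^2+\tfrac1{2\eps}|w|^2:
 w\in V_2,\ E(u)\cdot w=x\Bigr\}.
\end{equation}
This is an inf-convolution of $q$ in the central variable. It satisfies
\eqref{eq:central} with the same constant, and $0\leq q-q_\eps\leq C\eps$.
It is also half the squared distance from $o$ for a left-invariant
Riemannian metric, so it is locally semiconcave.

Let $(X_a)$ be a left-invariant orthonormal frame of $\mathfrak g$, and put
$p(x)=(X_aq_\eps(x))_a$ where $q_\eps$ is differentiable. For a
$\mathfrak g$-valued function $F$, put $\dive F=\sum_aX_aF_a$.

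\begin{proposition}[A monotone vector field]\label{prop:field}
Let $\Omega\subseteq G$ be bounded and open. There is a Borel map
$F:\Omega\to\mathfrak g$ such that $|F|\leq C$, $\dive F\leq C$ in
distributions, and
\begin{equation}\label{eq:monotone}
 |x-x'|^2\leq C\,(F(x)-F(x'))\cdot(p(x)-p(x'))
\end{equation}
at all differentiability points $x,x'\in\Omega$ of $q_\eps$. The constant
is independent of $\eps$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Monotonicity.}
Let $(u,w)$ be optimal in \eqref{eq:penalized} at a differentiability point
$x$, and put $p=p(x)=(\xi,\lambda)$. Varying $u$ and $w$ and using
\eqref{eq:variation}, we find $u=L^*p$ and $w=\eps\lambda$. The first
identity says that $u'=J_\lambda u$ and $u(1)=\xi$. Thus
\begin{equation}\label{eq:recover}
 u=u_p,\qquad x=E(u_p)\cdot(\eps\lambda).
\end{equation}
We have $|\xi|^2=\norm u^2\leq2q(x)$, and $|\lambda|\leq C$ by
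\eqref{eq:central}. Choose a ball $\mathcal B$, independent of $\eps$, that
contains the unit neighborhood of all $p(x)$ with $x\in\Omega$. With $H$
from Lemma~\ref{lem:H}, set
\[
 H_\eps(p)=H(p)+\tfrac\eps2|\lambda|^2,\qquad F(x)=\nabla H_\eps(p(x)).
\]
Integrating the lower Hessian bound along a segment gives
\[
 (\nabla H_\eps(p)-\nabla H_\eps(p'))\cdot(p-p')
 \geq C^{-1}\norm{u_p-u_{p'}}^2+\eps|\lambda-\lambda'|^2.
\]
Together with \eqref{eq:recover}, this proves \eqref{eq:monotone}.

\textbf{Step 2: The pointwise bound.}
Suppose that $q_\eps$ has a second-order expansion at $x$. By Alexandrov's
theorem, this holds almost everywhere. Equations \eqref{eq:variation} and
\eqref{eq:central} give
\[
 q_\eps(x\cdot(tL_pv))\leq q_\eps(x)+t\langle u,v\rangle+Ct^2\norm v^2.
\]
Hence $W^2q_\eps(x)\leq C\norm v^2$ for the left-invariant field $W=L_pv$.
Write $D^2H(p)=\sum_{a=1}^nW_a\otimes W_a$. The upper Hessian bound gives
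$|W_a\cdot\dot p|\leq C\norm{L_p^*\dot p}$ for all $\dot p$. By duality,
$W_a=L_pv_a$ with $\norm{v_a}\leq C$. Varying $w$ also shows that
$Z^2q_\eps(x)\leq1/\eps$ for unit $Z\in V_2$. Consequently,
\begin{equation}\label{eq:pointwise}
 \sum_{a,b}\partial_{ab}H_\eps(p(x))\,X_aX_bq_\eps(x)\leq C.
\end{equation}

\textbf{Step 3: Distributions.}
Mollify $q_\eps$ in coordinates and form the corresponding fields
$F^\delta$. On compact subsets of $\Omega$, they converge boundedly almost
everywhere to $F$. Their divergences converge almost everywhere to the
left side of \eqref{eq:pointwise}. Since $D^2H_\eps\geq0$ and $q_\eps$ is
locally semiconcave, these divergences are locally bounded above,
uniformly in $\delta$. Fatou's lemma gives $\dive F\leq C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coercivity}(i)}
After a left translation, $\overline S\cup Y\subseteq\overline B(o,D)$. Take
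$\Omega=B(o,2D+2)$ and a smooth cutoff $\chi\geq0$, supported in $B(o,D+1)$
and equal to one on $\overline B(o,D)$. Let $v$ be a coordinate function on
$G$, and put $\phi_t=(\psi+tv)^c$. We claim that
\begin{equation}\label{eq:second}
 \int\chi\,(2\phi-\phi_t-\phi_{-t})\dd\mm\leq Ct^2,\qquad t\in\RR.
\end{equation}

Fix finitely many points $y_j\in Y$ and $\tau>0$. Set
\[
 h_j(x)=q_\eps(y_j^{-1}x)-\psi(y_j)-tv(y_j),\qquad
 \Phi_t=-\tau\log\sum_je^{-h_j/\tau},\qquad \omega_j=e^{(\Phi_t-h_j)/\tau}.
\]
Write $p_j=p(y_j^{-1}x)$, $F_j=F(y_j^{-1}x)$, and
$\bar p=\sum_j\omega_jp_j$. Then
$(X_a\omega_j)_a=-\tau^{-1}\omega_j(p_j-\bar p)$ almost everywhere. Test
$\dive F_j\leq C$ with the Lipschitz function $\chi\omega_j$ and sum over
$j$. Since $\sum_j\omega_j=1$ and $|F_j|\leq C$, we obtain
\[
 \frac1{2\tau}\int\chi\sum_{j,l}\omega_j\omega_l(F_j-F_l)\cdot(p_j-p_l)\dd\mm
 =\frac1\tau\int\chi\sum_j\omega_jF_j\cdot(p_j-\bar p)\dd\mm\leq C.
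\]
By \eqref{eq:monotone}, $|v(y_j)-v(y_l)|^2\leq C(F_j-F_l)\cdot(p_j-p_l)$.
Moreover,
\[
 -\partial_t^2\Phi_t=\frac1{2\tau}\sum_{j,l}\omega_j\omega_l|v(y_j)-v(y_l)|^2.
\]
Thus $-\int\chi\,\partial_t^2\Phi_t\dd\mm\leq C$ for all $t$, which gives
\eqref{eq:second} for $\Phi_t$. Let $\tau\to0$, then $\eps\to0$, and finally
let the finite set increase to a dense subset of $Y$. Each limit is uniform
on the support of $\chi$, so \eqref{eq:second} follows.

The definition of the $c$-transform gives
$\phi_t(x)\leq\phi(x)+R(x,y)-tv(y)$ and $\phi_{-t}(x)\leq\phi(x)+tv(T(x))$.
Adding these inequalities for both signs of $t$, we get
\[
 |t|\,|v(y)-v(T(x))|\leq R(x,y)+(2\phi-\phi_t-\phi_{-t})(x).
\]
The last term is nonnegative by concavity in $t$. Integrate against $\pi$,
use $\rho\leq a_2\chi\mm$, and sum over the coordinates. This yields
$\int|y-T(x)|\dd\pi\leq C(\calD(\pi)/t+t)$ for all $t>0$. Optimizing in $t$
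and using \eqref{eq:ballbox} with $s=2$ completes the proof.\qed

\section{Coercivity for Lipschitz costs}\label{sec:lipschitz}
Assume \eqref{eq:L}. We bound the measure of the source points that have
two separated, nearly optimal targets.

\begin{proposition}[Approximate contact sets]\label{prop:contact}
For every $\eta>0$ there is $C$, independent of $\psi$, such that for all
$\eps,\delta>0$,
\[
 \mm\{x\in S:\ \exists\,y,y'\in Y,\ R(x,y)\leq\eps,\ R(x,y')\leq\eps,\
 \dR(y,y')>\delta\}\leq C\eps\,\delta^{-2-\eta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:coercivity}(ii), given Proposition~\ref{prop:contact}]
Take $y'=T(x)$, and use Markov's inequality on $\{R>\eps\}$. This gives
\[
 \pi\{\dR(T(x),y)>\delta\}
 \leq\inf_{\eps>0}\Bigl(\frac{\calD(\pi)}\eps+C\eps\delta^{-2-\eta}\Bigr)
 \leq C\calD(\pi)^{1/2}\delta^{-1-\eta/2}.
\]
Choose $\eta<2(q-1)$ and integrate against $q\delta^{q-1}\dd\delta$ up to the
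diameter of $Y$. This proves \eqref{eq:q}. Taking $q=p/s$ and using
\eqref{eq:ballbox} and Jensen's inequality gives \eqref{eq:p}.
\end{proof}

\subsection{Variations of minimizing controls}
By a finite covering, it suffices to consider source points in a set $U$
that a chart identifies with a closed ball of diameter one in $\RR^n$.
Choose compactly supported horizontal fields $F_1,\dots,F_k$ with
$\sum F_i\otimes F_i\leq g_{\mathcal H}^{-1}$, and with equality along all
minimizing geodesics from $\overline S$ to $Y$. Local frames and a
partition of unity provide such fields.

For $u\in L^2([0,1];\RR^k)$, let $P_u^t$ be the flow of $\sum u_i(t)F_i$.
Then $\dcc(x,P_u^1x)\leq\norm u_{L^2}$, and each pair in
$\overline S\times Y$ is joined by a control attaining equality. Define the
closed set
\[
 \Gamma_\eps=\{(x,u):x\in\overline S\cap U,\ y:=P_u^1x\in Y,\
 \norm u_{L^2}=\dcc(x,y),\ R(x,y)\leq\eps\}.
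\]
The differential of $(x,u)\mapsto P_u^1x$ sends $(\dot x,v)$ to
$DP_u^1(x)(\dot x+L(x,u)v)$, where
\[
 L(x,u)v=\sum_i\int_0^1v_i(t)\,a_i(t;x,u)\dd t,\qquad
 a_i(t;x,u)=DP_u^t(x)^{-1}F_i(P_u^tx)\in\RR^n.
\]
For $x\in U$ and bounded controls, the variational equations and
Gronwall's inequality bound the $a_i$ and the second derivatives of
$(x,u)\mapsto P_u^1x$. They also give
\begin{equation}\label{eq:causal}
 |a_i(t;x,u)-a_i(t;x',u')|\leq C\Bigl(|x-x'|+\int_0^t|u-u'|\Bigr).
\end{equation}

\begin{lemma}[Upper bound for the potential]\label{lem:upper}
For $(x,u)\in\Gamma_\eps$, $x'\in\overline S\cap U$, and every control $v$,
\[
 \phi(x')\leq\phi(x)+\eps+\langle u,v\rangle_{L^2}
 +C\bigl(\norm v_{L^2}^2+|x'-x+L(x,u)v|\bigr).
\]
\end{lemma}
\begin{proof}
Put $e=x'-x+L(x,u)v$ and $y=P_u^1x$. We have $\norm u_{L^2}\leq D$ and
$\osc_{\overline S}\phi\leq D^2$. After enlarging $C$, we may therefore
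assume that $\norm v_{L^2}+|e|$ is below any fixed threshold. Since
$|x'-x|\leq|e|+C\norm v_{L^2}$, Taylor's formula shows that
$y'=P_{u+v}^1x'$ satisfies $\dR(y,y')\leq C(|e|+\norm v_{L^2}^2)$.
By \eqref{eq:L},
\[
 \phi(x')\leq c(x',y)-\psi(y)
 \leq\tfrac12\norm{u+v}_{L^2}^2+C\dR(y,y')-\psi(y).
\]
Finally, $-\psi(y)\leq\phi(x)+\eps-\frac12\norm u_{L^2}^2$.
\end{proof}

\subsection{A weighted monotonicity inequality}
Let $N\geq1$. Constants in this subsection are independent of $N$. Put
$w(t)=Ne^{Nt}$. For the rest of the section, unmarked inner products and
norms of controls are given by
\[
 \langle u,h\rangle=\int_0^1\frac{u\cdot h}{w}\dd t.
\]
For $P=(x,u)\in\Gamma_\eps$, set $\Lambda(P)h=L(x,u)(h/w)$. We have
$\norm{h/w}_{L^2}^2\leq\norm h^2/N$ and $\norm{h/w}_{L^1}\leq\norm h/N$.
Young's convolution inequality gives
\[
 \iint_{t'<t}|u(t')|\frac{|h(t)|}{w(t)}
 =\iint_{t'<t}e^{-N(t-t')/2}\frac{|u(t')|}{\sqrt{w(t')}}\frac{|h(t)|}{\sqrt{w(t)}}
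 \leq\frac2N\norm u\norm h.
\]
With \eqref{eq:causal}, this yields
\begin{equation}\label{eq:Lambda}
 \norm{\Lambda(P)}\leq\frac CN,\qquad
 \norm{\Lambda(P)-\Lambda(P')}\leq\frac CN\bigl(|x-x'|+\norm{u-u'}\bigr).
\end{equation}

For $P_0=(x_0,u_0)\in\Gamma_\eps$, write $\Lambda_0=\Lambda(P_0)$ and define
\begin{align*}
 \Sigma_r(P_0)&=\{\Lambda_0h+e:\ \norm h\leq r,\ |e|\leq r^2\}\subseteq\RR^n,\\
 \calQ_r(P_0)&=\{(x,u)\in\Gamma_\eps:\ x-x_0\in\Sigma_r(P_0),\ \norm{u-u_0}\leq r\}.
\end{align*}
We call $\calQ_r(P_0)$ a box. The sets $\Sigma_r$ are symmetric convex
bodies, and $\Sigma_{\kappa r}\subseteq\kappa^2\Sigma_r$ for $\kappa\geq1$.
For $r\leq2$, \eqref{eq:Lambda} implies
\begin{equation}\label{eq:frozen}
 \norm{\Lambda(P)-\Lambda_0}\leq Cr/N,\qquad P\in\calQ_r(P_0).
\end{equation}
Let $(x,u),(x',u')\in\calQ_r(P_0)$ and $\norm h\leq4r$. Apply
Lemma~\ref{lem:upper} at $(x,u)$ with $v=h/w$, and at $(x',u')$ with
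$v=-h/w$. Adding the results and using \eqref{eq:frozen}, we obtain
\begin{equation}\label{eq:twopoint}
 \langle u'-u,h\rangle\leq2\eps+C|x'-x+\Lambda_0h|+\frac{Cr}N\norm h.
\end{equation}

\begin{lemma}[Covering by smaller boxes]\label{lem:cover}
There are $\sigma\in(0,1)$ and $C_0\geq1$, independent of $N$, with the
following property. Suppose that $r\leq2$, $r/(\sigma N)\leq r'\leq r$, and
$\eps\leq(\sigma r')^2$. Then each box $\calQ_r(P_0)$ is covered by at most
$C_0(r/r')^{2n}$ boxes $\calQ_{r'}(P_i)$ with
\[
 \sum_i|\Sigma_{r'}(P_i)|\leq C_0|\Sigma_r(P_0)|.
\]
\end{lemma}
\begin{proof}
Put $\delta=\sigma r'$, so that $r/N\leq\delta$ and $\eps\leq\delta^2$. Let
$Z(x,u)=x+\Lambda_0(u-u_0)$. Choose a maximal family of points
$P_i=(x_i,u_i)\in\calQ_r(P_0)$ for which the sets
$Z(P_i)+\Sigma_\delta(P_0)$ are disjoint. These sets lie in
$x_0+3\Sigma_r(P_0)$. Their number is therefore at most
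\begin{equation}\label{eq:count}
 3^n|\Sigma_r(P_0)|/|\Sigma_\delta(P_0)|\leq3^n(r/\delta)^{2n}.
\end{equation}

Let $(x,u)\in\calQ_r(P_0)$. By maximality, for some $i$,
\[
 x-x_i+\Lambda_0(u-u_i)=\Lambda_0h_1+e,\qquad
 \norm{h_1}\leq2\delta,\quad|e|\leq2\delta^2.
\]
Apply \eqref{eq:twopoint} to $P_i$ and $(x,u)$, with $h=u-u_i-h_1$. It gives
$\norm h^2\leq C\delta^2+C\delta\norm h$, so $\norm h\leq C\delta$. Hence
$\norm{u-u_i}\leq C\delta$, and \eqref{eq:frozen} gives
$|x-x_i+\Lambda(P_i)h|\leq C\delta^2$. These constants do not depend on
$\sigma$. For small fixed $\sigma$, we conclude that
$(x,u)\in\calQ_{r'}(P_i)$.

By \eqref{eq:frozen} again,
$\Sigma_{r'}(P_i)\subseteq C\Sigma_{r'}(P_0)\subseteq C\sigma^{-2}\Sigma_\delta(P_0)$.
Both assertions now follow from \eqref{eq:count}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contact}}
Choose $A\geq2$ with $C_0\leq A^\eta$. Then fix
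$N\geq\max\{4D^2,16A/\sigma,8AC\}$, with $C$ from \eqref{eq:twopoint}. From
now on, constants may depend on $A$ and $N$. For $r=A^{-j}$, $j\geq0$, let
\[
 X_r=\{x:\ \exists\,(x,u),(x,u')\in\Gamma_\eps,\ r/A<\norm{u-u'}\leq r\}.
\]
This set and those below are projections of Borel sets, hence Lebesgue
measurable. We claim that
\begin{equation}\label{eq:Xr}
 |X_r|\leq C\eps r^{-2-\eta}.
\end{equation}
For $(x,u),(x,u')\in\Gamma_\eps$, we have $\norm{u-u'}\leq2D/\sqrt N\leq1$
and $\dR(P_u^1x,P_{u'}^1x)\leq C\norm{u-u'}$. The proposition therefore
follows by summing \eqref{eq:Xr} over $r\geq\delta/C$.

Put $r'=r/(8A)$. We may assume that $\eps\leq(\sigma r')^2$, since
\eqref{eq:Xr} otherwise follows from $X_r\subseteq U$.

\textbf{Step 1: Covering at scale $r$.}
The set $\Gamma_\eps$ equals $\calQ_1(P)$ for each of its points $P$. After
$j$ applications of Lemma~\ref{lem:cover}, it is covered by boxes
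$\calQ_r(P_0)$ with
\begin{equation}\label{eq:packing}
 \sum_{P_0}|\Sigma_r(P_0)|\leq CC_0^j\leq Cr^{-\eta}.
\end{equation}
If $x\in X_r$, both pairs in its definition lie in one of the boxes
$\calQ_{2r}(P_0)$. Cover each of these by at most $C$ boxes
$\calQ_{r'}(P_i)$. For indices with $\norm{u_l-u_i}\geq6r'$, let $X^{il}$ be
the set of $x$ for which there are $(x,u),(x,u')\in\calQ_{2r}(P_0)$ with
$\norm{u-u_i}\leq r'$ and $\norm{u'-u_l}\leq r'$. As $P_0,i,l$ vary, these
sets cover $X_r$.

\textbf{Step 2: Each piece is thin in one direction.}
Put $h_0=(u_l-u_i)/\norm{u_l-u_i}$. Suppose that $x$ and
$x'=x-t\Lambda_0h_0$ both belong to $X^{il}$, with $0<t\leq r$. Take the
control near $u_i$ at $x$ and the control near $u_l$ at $x'$. Inequality
\eqref{eq:twopoint} in $\calQ_{2r}(P_0)$, with $h=th_0$, gives
\[
 4r't\leq2\eps+2r't.
\]
Thus $t\leq\eps/r'$. The translates $X^{il}-t\Lambda_0h_0$, where
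$t\in[0,r]$ is a multiple of $2\eps/r'$, are therefore disjoint. There are
at least $rr'/(2\eps)$ of them, and they lie in $x_0+2\Sigma_{2r}(P_0)$. Hence
$|X^{il}|\leq C\eps r^{-2}|\Sigma_r(P_0)|$. Summing and using
\eqref{eq:packing} proves \eqref{eq:Xr}.\qed

\section{H\"older stability of Kantorovich potentials}\label{sec:potentials}
Given an orthonormal horizontal frame $X_1,\dots,X_m$, let $P_ax$ denote
the endpoint of the curve from $x$ with control $a$, and write
$\nabla=(X_1,\dots,X_m)$. We measure the flatness of $\phi$ by
\[
 \omega_\phi(x,r)=\inf_{\xi\in\RR^m}\ \sup_{\norm a_{L^1}\leq r}
 \frac1r\Bigl|\phi(P_ax)-\phi(x)-\xi\cdot\int a\Bigr|.
\]
Let $\FF$ be a free Carnot group with first layer $\RR^m$, identity $o$,
dilations $\delta_r$, and homogeneous dimension $\mathsf Q$. Write
$\pr:\FF\to\RR^m$ for the projection, $|\cdot|$ for Haar measure, and
$B(r)=B(o,r)$. On $\FF$ we have $P_ag=gE(a)$ and $\pr E(a)=\int a$, where
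$E(a)=P_ao$.

\begin{proposition}[Power decay on free groups]\label{prop:free}
There is $\beta=\beta(\FF)\in(0,1)$ with the following property. Let
$\phi=\psi^c$ on $\FF$, where the compact target set $Y$ satisfies
$\dcc\leq\ell_0$ on $B(8)\times Y$, with $\ell_0\geq1$. Then
\[
 \int_{B(1)}\omega_\phi(g,r)\dd g\leq C(\FF,\ell_0)\,r^\beta,\qquad0<r\leq1.
\]
\end{proposition}

In the next three lemmas, constants depend only on $\FF$. Note that $\phi$
is $\ell_0$-Lipschitz on $B(8)$.

\subsection{Anisotropic cells}
Since $\FF$ is free, each $A\in GL(m)$ extends to an automorphism
$\widehat A$. It sends a curve with control $a$ to one with control $Aa$.
In particular, it is $\norm A$-Lipschitz.

A \emph{cell} $Q$ is specified by $x\in\FF$, $\xi\in\RR^m$, and
$\eta,\tau>0$. We set
\[
 A=\tau(\eta^2I+\xi\otimes\xi)^{1/2},\qquad
 \kappa Q=x\,\widehat A(B(\kappa)),\qquad h=\eta\tau,
\]
and identify $Q$ with the set $1Q$. Thus $\norm{A^{-1}}\leq1/h$ and
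$|A^{-1}\xi|\leq1/\tau$. Put $f=\phi-\xi\cdot\pr$. The cell is
\emph{admissible} if
\[
 8Q\subseteq B(8),\qquad\tau\leq\min\{1,\eta^2/\ell_0^2\},\qquad
 \osc_{8Q}f\leq\eta^2\tau.
\]
Its normalized function is $w(g)=(f(x\widehat Ag)-f(x))/(\eta^2\tau)$.

Let $\calW$ be the class of Lipschitz functions $w$ on $B(7)$ with
$|w|\leq1$ for which there is $e\in\RR^m$, $|e|\leq1$, such that
\begin{equation}\label{eq:cone}
 |\nabla w|+2e\cdot\nabla w\leq28\qquad\text{almost everywhere.}
\end{equation}

\begin{lemma}[Gradient inequality in a cell]\label{lem:cell}
The normalized function of an admissible cell belongs to $\calW$.
\end{lemma}
\begin{proof}
Let $x'\in7Q$, choose $y$ with $R(x',y)=0$, and put $\ell=\dcc(x',y)$. Since
$c(\cdot,y)-\psi(y)$ touches $\phi$ from above at $x'$, we have
$|\nabla\phi(x')|\leq\ell$ for almost every $x'$. We claim that
$\ell^2\leq|\xi|^2+18\eta^2$, and may assume that $\ell\geq|\xi|$.

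Let $\gamma:[0,1]\to\FF$ be a minimizing geodesic from $x'$ to $y$, with
control $-a$ and $|a|=\ell$. Then
$\phi(\gamma(t))\leq\phi(x')-t\ell^2+t^2\ell^2/2$. Equivalently,
\[
 f(\gamma(t))-f(x')\leq
 -\frac12\int_0^t\bigl(|a-\xi|^2+\ell^2-|\xi|^2\bigr)+\frac{t^2\ell^2}2.
\]
As long as $t\leq\tau$ and $\gamma$ stays in $8Q$, admissibility gives
\begin{equation}\label{eq:excess}
 \int_0^t\bigl(|a-\xi|^2+\ell^2-|\xi|^2\bigr)\leq3\eta^2\tau.
\end{equation}
Up to such a time, the curve $\widehat A^{-1}(x^{-1}\gamma)$ has length
\[
 \int_0^t|A^{-1}a|\leq\frac t\tau+\frac1{\eta\tau}\int_0^t|a-\xi|
 \leq\frac t\tau+\sqrt{\frac{3t}\tau}.
\]
This is less than one for $t\leq\tau/6$. Hence $\gamma$ stays in $8Q$ up to
time $\tau/6$, and \eqref{eq:excess} proves the claim.

Thus $z=\nabla\phi-\xi$ satisfies $|z|^2+2\xi\cdot z\leq18\eta^2$ almost
everywhere in $7Q$. It follows that $\eta|z|\leq10\eta^2-\xi\cdot z$ and
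$|\xi\cdot z|\leq18\eta^2-\xi\cdot z$. Now $\nabla w=Az/(\eta^2\tau)$ and
$|Az|\leq\tau(\eta|z|+|\xi\cdot z|)$. This gives \eqref{eq:cone} with
$e=\tau A^{-1}\xi$.
\end{proof}

\subsection{Affine approximation}
We use three known facts about Carnot groups. First, balls support a
horizontal $L^1$ Poincar\'e inequality \cite{Jer,GN}. Second, a family
bounded in horizontal $BV$ is relatively compact in $L^1_{\mathrm{loc}}$
\cite{GN}. Third, let $w$ have bounded horizontal variation, and let
$\nabla w$ be the density of the absolutely continuous part of its
derivative. By Ambrosio--Magnani \cite{AM}, for almost every $g$,
\begin{equation}\label{eq:AM}
 \int_{B(g,r)}|w(g')-w(g)-\nabla w(g)\cdot\pr(g^{-1}g')|\dd g'
 =o(r^{\mathsf Q+1}).
\end{equation}

\begin{lemma}[Uniform approximation in $\calW$]\label{lem:W}
\leavevmode
\begin{enumerate}[(a)]
\item Each $w\in\calW$ satisfies $\int_{B(6)}|\nabla w|\leq C$. If
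$l=l_0+b\cdot\pr$ is affine, $g\in B(2)$, and $0<r\leq\lambda\leq1/5$, then
\begin{equation}\label{eq:sup}
 \sup_{B(g,\lambda)}|w-l|\leq C(1+|b|)r+Cr^{-\mathsf Q}\int_{B(g,5\lambda)}|w-l|.
\end{equation}
\item For each $\eps\in(0,1/5)$ there are $\Lambda\geq1$ and $\lambda_0>0$
with the following property. For every $w\in\calW$ there are
$\lambda\in[\lambda_0,\eps^2]$ and $\mathcal G\subseteq B(2)$, with
$|B(2)\setminus\mathcal G|\leq\eps$, such that each $g\in\mathcal G$ admits
$b\in\RR^m$ with
\begin{equation}\label{eq:good}
 |b|\leq\Lambda,\qquad
 \osc_{B(g,\lambda)}(w-b\cdot\pr)\leq\frac{\eps^2\lambda}{32(2+\Lambda)}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Integrate \eqref{eq:cone} against a cutoff. Integration by parts and
$|w|\leq1$ bound the term containing $e$. This proves the first assertion.

By \eqref{eq:cone}, $a\cdot\nabla w\leq28$ whenever $|a-2e|\leq1$. Averaging
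left translates of $w$ preserves this inequality. Hence $w$ grows at rate
at most $28$ along every curve in $B(7)$ with such controls. Choose $e'$ in
a fixed finite $1/4$-net of the unit ball, with $|e-e'|\leq1/4$. The
controls with $|a-2e'|\leq1/2$ give a bracket-generating family. By Krener's
theorem \cite{Kre}, the set they reach from $o$ in time at most one
contains a nonempty open set $O\subseteq\overline B(3)$. Only finitely many
sets $O$ occur. After dilation, for $g'\in B(g,\lambda)$ and
$k\in\delta_rO$,
\[
 w(g'k)-28r\leq w(g')\leq w(g'k^{-1})+28r.
\]
Subtract $l$ and average over $k$. Since
$|\delta_rO|\geq r^{\mathsf Q}/C$, this proves \eqref{eq:sup}.

(b) By (a), the closure of $\calW$ in $L^1(B(5))$ is compact, and its
elements have variation at most $C$. Choose $\Lambda$ so that each such
element $w_*$ satisfies $|\{|\nabla w_*|>\Lambda\}|\leq\eps/2$. Let
$\sigma\in(0,1)$. By \eqref{eq:AM}, there are
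$\lambda=\lambda(w_*)\leq\eps^2$ and a set $\mathcal G$ of the required
measure such that
\[
 \int_{B(g,5\lambda)}|w_*-l_g|\leq(\sigma\lambda)^{\mathsf Q+1},
 \qquad g\in\mathcal G,
\]
where $l_g$ is affine with slope at most $\Lambda$. The same bound, doubled,
holds for all $w$ in an $L^1$ neighborhood of $w_*$. Finitely many of these
neighborhoods cover $\calW$, and we let $\lambda_0$ be the least of their
scales. Taking $r=\sigma\lambda$ in \eqref{eq:sup} gives
$\sup_{B(g,\lambda)}|w-l_g|\leq C\Lambda\sigma\lambda$. A sufficiently small
$\sigma=\sigma(\eps)$ gives \eqref{eq:good}.
\end{proof}

\subsection{Iteration}
\begin{lemma}[Subdivision of cells]\label{lem:subdivide}
There is $\vartheta\in(0,1/32]$ such that each admissible cell $Q$ is
covered by finitely many admissible cells $Q'$ with
\[
 \vartheta h_Q\leq h_{Q'}\leq h_Q/32,\qquad
 \sum_{Q'}|Q'|\,\eta_{Q'}^{1/2}\leq\tfrac12|Q|\,\eta_Q^{1/2}.
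\]
\end{lemma}
\begin{proof}
We use the coordinates $g\mapsto x\widehat Ag$, which preserve ratios of
measures. Apply Lemma~\ref{lem:W}(b) to the normalized function $w$, with
$\eps$ to be chosen. The constants $C$ below do not depend on $\eps$. Take a
maximal $\lambda/4$-separated set $\{g_i\}\subseteq B(1)$, and put
$B_i=B(g_i,\lambda/4)$. The balls $B(g_i,5\lambda)$ have bounded overlap.
Call $i$ good if $B_i$ meets $\mathcal G$, and bad otherwise. Then
$\sum_{\mathrm{bad}}|B_i|\leq C\eps$.

\textbf{Step 1: New parameters.}
For good $i$, take $b$ from \eqref{eq:good} at a point of
$B_i\cap\mathcal G$, and set
\[
 \xi_i=\xi+\eta^2\tau A^{-1}b,\qquad\eta_i=\eps\eta,\qquad
 \tau_i=\frac{\lambda\tau}{32(2+\Lambda)}.
\]
Then $w-b\cdot\pr$ is, up to an additive constant, the expression of
$(\phi-\xi_i\cdot\pr)/(\eta^2\tau)$ in our coordinates. For bad $i$, set
\[
 k_i=1+\frac{32}\lambda\osc_{B(g_i,\lambda/2)}w,\qquad
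 \xi_i=\xi,\qquad\eta_i=k_i\eta,\qquad\tau_i=\frac{\lambda\tau}{32k_i}.
\]
In both cases, $\phi-\xi_i\cdot\pr$ has oscillation at most
$\eta_i^2\tau_i$ on $x\widehat A(B(g_i,\lambda/2))$. Since
$\lambda\leq\eps^2$, we also have $\tau_i\leq\min\{1,\eta_i^2/\ell_0^2\}$.
The bounds on $h_{Q'}$ hold with $\vartheta=\eps\lambda_0/(32(2+\Lambda))$.

\textbf{Step 2: The new cells.}
Let $A_i$ be the matrix of these parameters, and let $z\in\RR^m$. For good
$i$, we have $|\xi_i-\xi|\leq\Lambda\eta$, so
\[
 |A_iz|/\tau_i\leq(1+\Lambda)\eta|z|+|\xi\cdot z|\leq(2+\Lambda)|Az|/\tau.
\]
For bad $i$, we have $|A_iz|/\tau_i\leq k_i|Az|/\tau$. The matrices are
symmetric, so $\norm{A^{-1}A_i}=\norm{A_iA^{-1}}\leq\lambda/32$ in both
cases. A cell $Q'$ with these parameters and center in $B_i$ thus has
$8Q'\subseteq B(g_i,\lambda/2)$ in our coordinates. It is admissible.

Choose a maximal family of such cells for which the sets $\frac12Q'$ are
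disjoint. These cells are unit balls for one left-invariant distance.
They therefore cover $B_i$, and their total measure is at most $C|B_i|$.

\textbf{Step 3: Summation.}
Use \eqref{eq:sup} with $r=\lambda$ and $l$ constant, followed by the
Poincar\'e inequality. For bad $i$, this gives
\[
 |B_i|k_i\leq C|B_i|+C\int_{B(g_i,5\lambda)}|\nabla w|.
\]
Hence $\sum_{\mathrm{bad}}|B_i|k_i\leq C$. By Cauchy--Schwarz,
\[
 \sum_{Q'}\frac{|Q'|\,\eta_{Q'}^{1/2}}{|Q|\,\eta_Q^{1/2}}
 \leq C\eps^{1/2}\sum_{\mathrm{good}}|B_i|+C\sum_{\mathrm{bad}}|B_i|k_i^{1/2}
 \leq C\eps^{1/2}.
\]
We fix $\eps$ so that the right side is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The cell with $x=o$, $\xi=0$, $\eta=16\ell_0$, and $\tau=1/\eta$ is
admissible. It equals $B(1)$ and has $h=1$. Subdivide repeatedly, stopping
at a cell as soon as $h_Q<r/\vartheta$. The finitely many stopped cells
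cover $B(1)$ and satisfy $h_Q\geq r$. If $j(Q)$ denotes the generation of
$Q$, Lemma~\ref{lem:subdivide} gives
\[
 \sum_{Q\ \mathrm{stopped}}2^{j(Q)}|Q|\,\eta_Q^{1/2}\leq|B(1)|(16\ell_0)^{1/2}.
\]
Define $\beta$ by $\vartheta^\beta=1/2$. Since
$\vartheta^{j(Q)}\leq h_Q<r/\vartheta$, we have $2^{-j(Q)}\leq2r^\beta$.

For $g$ in a stopped cell, $\overline B(g,r)\subseteq8Q$, because
$\norm{A^{-1}}\leq1/r$. Thus
$\omega_\phi(g,r)\leq\eta_Qh_Q/r\leq\eta_Q/\vartheta$. We also have
$\omega_\phi(g,r)\leq\ell_0$, and so
$\omega_\phi(g,r)\leq(\ell_0\eta_Q/\vartheta)^{1/2}$. Summing over the
stopped cells proves the proposition.
\end{proof}

\subsection{Passage to manifolds}
Let $K\subseteq M$ be compact. Suppose that near $K$ there is an
orthonormal frame $X_1,\dots,X_m$ and the step is at most $s$. Fix
$D'\geq1$ bounding the distances between $Y$ and a neighborhood of $K$.

\begin{proposition}[First-order expansion in the mean]\label{prop:taylor}
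There is $\gamma=\gamma(m,s)\in(0,1)$ such that
\[
 \Omega_\phi(x,r)=\sup_{\norm a_{L^1}\leq r}
 \frac1r\Bigl|\phi(P_ax)-\phi(x)-\nabla\phi(x)\cdot\int a\Bigr|
\]
satisfies $\int_K\Omega_\phi(x,r)\dd\mm\leq Cr^\gamma$ for $0<r\leq r_0$ and
every $\phi=\psi^c$. The constants $C$ and $r_0>0$ are independent of $\psi$.
\end{proposition}
\begin{proof}
\textbf{Step 1: An approximate action.}
Let $\FF$ be free of rank $m$ and step $2s$. For $g\in\FF$ near $o$,
substitute the fields $X_i$ in the Lie polynomial $\log g$. Let $x\cdot g$
be the image of $x$ under the time-one flow of the resulting field. For $x$
near $K$ and small $\kappa$,
\begin{equation}\label{eq:action}
 \dcc\bigl(P_a(x\cdot g),\,x\cdot(gE(a))\bigr)\leq C\kappa^2
 \qquad\text{if }\dcc(o,g)+\norm a_{L^1}\leq\kappa.
\end{equation}
To see this, realize $\FF$ in the tensor algebra truncated at degree $2s$,
and let words act as products of the $X_i$. Then $E(a)$ is the series of
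iterated integrals of $a$. For smooth $f$, Taylor expansion gives
\[
 f(P_ax)=(E(a)f)(x)+O(\kappa^{2s+1}),\qquad
 f(x\cdot g)=(gf)(x)+O(\kappa^{2s+1}).
\]
The errors involve finitely many derivatives of $f$. Composing these
expansions shows that the two points in \eqref{eq:action} differ by
$O(\kappa^{2s+1})$ in coordinates. Now use \eqref{eq:ballbox}.

\textbf{Step 2: Comparison with a potential on $\FF$.}
Put $u(z)=\min_{y\in Y}\{c(z,y)/(1-\kappa)-\psi(y)\}$. This function is
uniformly $\dcc$-Lipschitz near $K$. Since $M$ is geodesic,
\[
 \phi(x)=\min_z\{c(x,z)/\kappa+u(z)\},
\]
and the minimum is attained within distance $\kappa D'$ of $x$. For fixed
$x$ near $K$, define on $\FF$
\[
 \widetilde\phi(g)=\min_{g'\in\overline B(D'+8)}
 \{c(g,g')+u(x\cdot\delta_\kappa g')/\kappa\}.
\]
Take an optimal control in either minimum, rescale it by $\kappa^{\pm1}$,
and use it in the other minimum. By \eqref{eq:action}, the endpoints in $M$
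differ by $O(\kappa^2)$. Hence
\[
 |\widetilde\phi(g)-\phi(x\cdot\delta_\kappa g)/\kappa|\leq C\kappa,
 \qquad g\in B(8).
\]
A further use of \eqref{eq:action} gives, for $g\in B(1)$ and $r\leq1$,
\[
 \omega_\phi(x\cdot\delta_\kappa g,\kappa r)
 \leq\omega_{\widetilde\phi}(g,r)+C\kappa/r.
\]
Take $\kappa=r^2$. Integrate in $g$, using Proposition~\ref{prop:free} with
$\ell_0=D'+16$, and then integrate in $x$ over a compact neighborhood of
$K$. For small $\kappa$, each map $x\mapsto x\cdot\delta_\kappa g$ is a
diffeomorphism close to the identity in $C^1$, and its image contains $K$.
By Fubini's theorem, $\int_K\omega_\phi(x,r^3)\dd\mm\leq Cr^\beta$. Set
$\gamma=\beta/3$.

\textbf{Step 3: Identification of the slope.}
Let $\xi(x,r)$ have components $(\phi(e^{rX_i}x)-\phi(x))/r$. Both $\xi(x,r)$
and $\xi(x,r/2)$ lie within $C\omega_\phi(x,r)$ of an optimal slope in the
definition of $\omega_\phi(x,r)$. Since $\phi$ is Lipschitz along the flow
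lines, $\xi(x,r)\to\nabla\phi(x)$ almost everywhere as $r\to0$. Therefore
$\Omega_\phi(x,r)\leq C\sum_{j\geq0}\omega_\phi(x,2^{-j}r)$, and Step~2
completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:potentials}}
Cover $\overline S$ by finitely many sets $K$ as above. We argue as in
\cite[Lemma~4.16]{HZ}. Fix $y\in Y$ and a point $x\in K$ where
$p_i=\nabla\phi_i(x)$ exists for $i=0,1$. Put
\[
 \ell=\dcc(x,y),\qquad t_i=r+\Omega_{\phi_i}(x,r)+R_i(x,y)/r.
\]
For every $z$, we have $\phi_i(z)-\phi_i(x)\leq c(z,y)-c(x,y)+R_i(x,y)$.
Testing along a constant control in the direction of $p_i$ gives
$|p_i|\leq\ell+t_i$.

Next, follow a minimizing geodesic from $x$ to $y$, parametrized on
$[0,1]$, for time $r/D'$. Let $b$ be the mean of its control on this
interval. Then $|b|\leq\ell$, and testing at the point reached gives
$p_i\cdot b\leq-\ell^2+Ct_i$. Since $|p_i|$ and $\ell$ are bounded,
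\[
 |p_i+b|^2\leq|p_i|^2-\ell^2+Ct_i\leq Ct_i.
\]
The vector $b$ does not depend on $i$, so $|p_0-p_1|^2\leq C(t_0+t_1)$.

Integrate this inequality against an optimal plan $\pi_0$ for $\mu_0$.
Proposition~\ref{prop:taylor} and \eqref{eq:gap} give
\[
 \int|\nabla_{\mathcal H}\phi_0-\nabla_{\mathcal H}\phi_1|^2\dd\rho
 \leq C\bigl(r^\gamma+W_1(\mu_0,\mu_1)/r\bigr),\qquad0<r\leq r_0.
\]
Since $W_1\leq D$, optimizing in $r$ proves \eqref{eq:gradients} with
$\alpha=\gamma/(2+2\gamma)$.

Small balls centered in a compact subset of $M$ are uniformly doubling
\cite{NSW} and support an $L^2$ Poincar\'e inequality \cite{Jer}. Neither
result requires equiregularity. On a John domain they imply
\[
 \inf_{a\in\RR}\int_S|f-a|^2\dd\mm\leq C\int_S|\nabla_{\mathcal H}f|^2\dd\mm
\]
for Lipschitz $f$; see \cite[Chapter~9]{HK}. With the two density bounds,
this turns \eqref{eq:gradients} into \eqref{eq:potentials}.\qed

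\section{Sharpness and open questions}\label{sec:sharp}
We move a mass of order $t$ between two atoms at distance of order $t$.
The optimal map can realize this change only by shifting mass along a chain
of about $1/t$ atoms. Consecutive atoms of the chain are at distance of
order $t^{1/s}$.

\subsection{Proof of Theorem~\ref{thm:sharp}}
\textbf{Step 1: Coordinates.}
Since $s\geq2$, we have $n\geq3$. By Agrachev's theorem \cite{Agr}, there
are $x_*,y_*\in O$ such that $c$ is smooth near $(x_*,y_*)$ and
$D^2_{xy}c(x_*,y_*)$ is invertible; see \cite[Section~5.5]{HZ}. Let
$\mathcal H^{s-1}$ be the span of brackets of length at most $s-1$. Choose
coordinates centered at $y_*$ in which $e_1$ is horizontal everywhere and
$e_3\notin\mathcal H^{s-1}$. Choose coordinates centered at $x_*$ in which
$D^2_{xy}c(x_*,y_*)=-I$.

Magnify both coordinate systems by a large fixed factor $1/\kappa$. In the
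new coordinates,
\[
 b(x,y)=-\kappa^{-2}\bigl(c(x,y)-c(x,0)-c(0,y)+c(0,0)\bigr)
\]
is as close as we wish to $x\cdot y$ in $C^3([-4,4]^{2n})$. Optimal plans
for $c$ are those that maximize the integral of $b$.

\textbf{Step 2: The source and the atoms.}
Put $I=(-\frac1{10},\frac1{10})$ and
\[
 S_0=(-2,2)\times(1,2)\times I^{n-2},\qquad
 S_\pm=\pm2e_1-\tfrac32e_2+I^n.
\]
Let $\rho$ be normalized Lebesgue measure on $S=S_-\cup S_0\cup S_+$, and let
$Y=[-1,1]^n$. For a large integer $k$, put $t=1/k$ and
\[
 y_\pm=\pm te_1,\qquad y_j=e_2+jt(e_1+e_3),\quad-k\leq j\leq k.
\]
Attach to these atoms the functions $f_\pm=b(\cdot,y_\pm)$ and
$f_j=b(\cdot,y_j)-(jt)^2/2$. Set $g_j=(f_{j+1}-f_j)/t$ for $-k\leq j<k$, and
$h_\pm=f_{\pm k}-f_\pm$. When $b=x\cdot y$, we have
\[
 f_\pm=\pm tx_1,\qquad g_j=x_1+x_3-(j+\tfrac12)t,\qquad
 f_{\pm k}=x_2\pm(x_1+x_3)-\tfrac12.
\]
In that case $f_{\pm k}$ vanishes at the center of $S_\pm$. For small fixed
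$\kappa$, the following properties therefore hold uniformly in small $t$.
\begin{enumerate}[(a)]
\item On $S_0$, we have $g_{j-1}-g_j\geq t/2$ and $f_0\geq f_\pm+1/2$.
\item On $S_\pm$, we have $\pm g_j\geq1/2$ and $\pm(f_+-f_-)\geq t$.
\item The images of $\rho|_{S_0}$ under $g_j$, and of $\rho|_{S_\pm}$ under
$h_\pm$, have densities bounded above and away from zero on a fixed
interval around zero.
\end{enumerate}
For (c), integrate along $e_1$ in $S_0$ and along $e_2$ in $S_\pm$. Let $T$
send $x$ to the atom with the largest attached function, and put
$\mu_t=T_\#\rho$.

\textbf{Step 3: Perturbation of the weights.}
Fix a small $\theta>0$. By (c), there are $m_j,m_\pm\in(0,C\theta t)$ such
that each of the sets
\begin{gather*}
 Z_j=S_0\cap\{0<g_j<m_j\},\\
 Z_+=S_+\cap\{-m_+<h_+<0\},\qquad Z_-=S_-\cap\{0<h_-<m_-\}
\end{gather*}
has $\rho$-mass $\theta t$. Define weights by
\[
 a_0=0,\qquad a_{j+1}=a_j-tm_j,\qquad a_+=a_k-m_+,\qquad a_-=a_{-k}+m_-.
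\]
They are all $O(\theta t)$. Choose $\theta$ so that all weights and
thresholds have absolute value less than $t/4$. Add each weight to the
function with the same index. Let $T'$ be the new maximizing map, and put
$\nu_t=T'_\#\rho$. In both problems the maximizing atom is unique almost
everywhere. By duality, $T=T_{\mu_t}$ and $T'=T_{\nu_t}$.

By (a), both $g_j$ and $g_j-m_j$ decrease in $j$ on $S_0$, and only the chain
is used there. The sets $Z_j$ are disjoint, and the target changes from
$y_{j+1}$ to $y_j$ on $Z_j$. By (b), only $y_{\pm k}$ and $y_\pm$ are used on
$S_\pm$. The target changes from $y_+$ to $y_k$ on $Z_+$, and from $y_{-k}$ to
$y_-$ on $Z_-$. Elsewhere $T=T'$ almost everywhere.

\textbf{Step 4: The errors.}
The changes of mass along the chain cancel. Thus
$\nu_t-\mu_t=\theta t(\delta_{y_-}-\delta_{y_+})$. Since $e_1$ is horizontal,
\[
 W_1(\mu_t,\nu_t)=\theta t\,\dcc(y_-,y_+)\asymp t^2.
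\]
The direction $e_1+e_3$ does not belong to $\mathcal H^{s-1}$. The uniform
ball--box theorem in $O$ \cite{NSW} gives
$\dcc(y_j,y_{j+1})\geq t^{1/s}/C$. The $2k$ sets $Z_j$ have total mass
$2\theta$, which proves the first lower bound. On $Z_+$, which has mass
$\theta t$, the two targets are a fixed distance apart. This proves the
second.\qed

\subsection{Open questions}
We have not proved \eqref{eq:p} at $p=s$ under \eqref{eq:L} alone. In
particular, the endpoint $\alpha=1/4$ in \eqref{eq:m3} remains open on
general two-generating manifolds. The loss comes from the factor $C_0^j$ in
\eqref{eq:packing} and from the final integration in $\delta$. The proof on
groups avoids both, but we know no analogue of Lemma~\ref{lem:H} on
manifolds.

The exponent in Theorem~\ref{thm:potentials} comes from a compactness
argument and is not explicit. For potentials it cannot exceed $1/2$ when
$m\geq2$ \cite[Theorem~1.4]{HZ}. We do not know whether it must decrease
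with the step. Our results also leave open the existence of optimal maps
when \eqref{eq:L} fails.

\begin{thebibliography}{99}
\bibitem{Agr} A.~Agrachev, \emph{Any sub-Riemannian metric has points of
smoothness}, Dokl. Math. 79 (2009).
\bibitem{AL} A.~Agrachev and P.~Lee, \emph{Optimal transportation under
nonholonomic constraints}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{AM} L.~Ambrosio and V.~Magnani, \emph{Weak differentiability of BV
functions on stratified groups}, Math. Z. 245 (2003).
\bibitem{BR} Z.~Badreddine and L.~Rifford, \emph{Measure contraction
properties for two-step analytic sub-Riemannian structures and Lipschitz
Carnot groups}, Ann. Inst. Fourier 70 (2020).
\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations},
Springer, 1993.
\bibitem{DLZ} F.~Dragoni, Q.~Liu, and Y.~Zhang, \emph{Horizontal
semiconcavity for the square of Carnot--Carath\'eodory distance on step 2
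Carnot groups and applications to Hamilton--Jacobi equations},
Nonlinearity 38 (2025).
\bibitem{ES} L.~C. Evans and C.~K. Smart, \emph{Everywhere differentiability
of infinity harmonic functions}, Calc. Var. Partial Differential
Equations 42 (2011).
\bibitem{FR} A.~Figalli and L.~Rifford, \emph{Mass transportation on
sub-Riemannian manifolds}, Geom. Funct. Anal. 20 (2010).
\bibitem{GN} N.~Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev
inequalities for Carnot--Carath\'eodory spaces and the existence of minimal
surfaces}, Comm. Pure Appl. Math. 49 (1996).
\bibitem{HK} P.~Haj{\l}asz and P.~Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. 145 (2000), no.~688.
\bibitem{HZ} B.-X. Han and Z.-N. Zhu, \emph{Stability of optimal transport on
sub-Riemannian manifolds}, arXiv:2610.09688.
\bibitem{Jer} D.~Jerison, \emph{The Poincar\'e inequality for vector fields
satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).
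\bibitem{KLM} J.~Kitagawa, C.~Letrouit, and Q.~M\'erigot, \emph{Stability of
optimal transport maps on Riemannian manifolds}, arXiv:2504.05412.
\bibitem{Kre} A.~J. Krener, \emph{A generalization of Chow's theorem and the
bang-bang theorem to nonlinear control problems}, SIAM J. Control 12 (1974).
\bibitem{KM} J.~Kristensen and G.~Mingione, \emph{The singular set of
Lipschitzian minima of multiple integrals}, Arch. Ration. Mech. Anal. 184
(2007).
\bibitem{Let} C.~Letrouit, \emph{Unstable optimal transport maps}, 2026.
\bibitem{LM} C.~Letrouit and T.~Manole, \emph{Sharp stability of Brenier
potentials and its link to Poincar\'e inequalities}, arXiv:2610.37659.
\bibitem{Mer} Q.~M\'erigot, \emph{Sharp stability of Brenier maps via
quantitative regularity of potentials}, preprint, 2026.
\bibitem{Min} G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert
space}, Duke Math. J. 29 (1962).
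\bibitem{NSW} A.~Nagel, E.~M. Stein, and S.~Wainger, \emph{Balls and metrics
defined by vector fields I: Basic properties}, Acta Math. 155 (1985).
\bibitem{OAI} OpenAI, \emph{Sharp one-third stability of Brenier maps},
preprint, 2026.
\bibitem{RZ} L.~Rizzi and Y.~Zhang, \emph{A two-step ideal sub-Riemannian
structure with no measure contraction properties}, arXiv:2609.29698.
\bibitem{RS} L.~P. Rothschild and E.~M. Stein, \emph{Hypoelliptic differential
operators and nilpotent groups}, Acta Math. 137 (1976).
\end{thebibliography}
\end{document}
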